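\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Singular values of powers of random matrices:\\
a short proof by loop erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xb$ be an $N\times N$ matrix with independent centered complex entries
of variance $1/N$. Alexeev, G\"otze and Tikhomirov proved, under fourth moment
conditions, that the expected distribution of the squared singular values of
$\Xb^m$ tends to the law with moments $\frac1{mp+1}\binom{mp+p}{p}$. We give a
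short elementary proof. In the expansion of $\Tr(\Xb^m\Xb^{*m})^p$ we treat
each factor $\Xb^{*m}$ as a single step and erase the loops of the resulting
walk. In the leading terms every loop has length $m+1$. This identifies these
terms with ballot sequences, which are counted by Pascal's rule. No fourth
moment is needed.
\end{abstract}

\section{Introduction}

Let $x_{ij}$, $1\le i,j\le N$, be independent complex random variables, whose
laws may depend on $N$. Suppose that
\begin{equation}\label{mom}
\E x_{ij}=0,\qquad \E|x_{ij}|^2=1,
\end{equation}
and that, for every $\alpha>0$,
\begin{equation}\label{lind}
\ell_N(\alpha):=\max_{i,j}\E|x_{ij}|^2\,\I\{|x_{ij}|>\alpha\sqrt N\}\to0
\qquad(N\to\infty).
\end{equation}
Put $X_{ij}=N^{-1/2}x_{ij}$ and $\Xb=(X_{ij})$, and fix an integer $m\ge1$.
We write $F^{(m)}_N(x)$ for the proportion of the eigenvalues of
$\Xb^m\Xb^{*m}$ that do not exceed $x$.

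\begin{thm}\label{main}
Under \eqref{mom} and \eqref{lind} we have $\E F_N^{(m)}(x)\to G^{(m)}(x)$ for
every real $x$, where $G^{(m)}$ is the unique distribution function whose
moments are the Fuss--Catalan numbers
\[
M^{(m)}_p=\frac1{mp+1}\binom{mp+p}{p},\qquad p=0,1,2,\dots
\]
\end{thm}

\begin{cor}\label{cor}
The conclusion holds under \eqref{mom} together with either of the following:
\begin{itemize}
\item[\rm(a)] $\E|x_{ij}|^4\le B$ for a constant $B$;
\item[\rm(b)] all $x_{ij}$ have one and the same law, not depending on $N$.
\end{itemize}
\end{cor}

Indeed, (a) gives $\ell_N(\alpha)\le B/(\alpha^2N)$, and (b) gives
\eqref{lind} by dominated convergence. Case (a) contains the main theorem of
Alexeev, G\"otze and Tikhomirov 2010 \cite[Theorem 1.1]{AGT}, who assume in
addition a Lindeberg condition on the fourth moments. The case $m=1$ goes back
to Marchenko and Pastur 1967 \cite{MP}. Analytic proofs were given in
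\cite{AGT2} and, under an averaged form of \eqref{lind}, by G\"otze, K\"osters
and Tikhomirov 2015 \cite[Theorem 8.7]{GKT}. So Theorem~\ref{main} is known,
and the purpose of this note is its proof.

The main work in a moment proof is to count the leading terms of the trace. In
\cite{AGT} each term is cut into $m+1$ smaller ones, and a series of
propositions shows that this leads to the nonlinear recurrence for
$M_p^{(m)}$, whose solution is quoted. Alternatively, one can first pass from
matrices to a circular element, or equivalently to non-crossing pairings of
the word $(1^m0^m)^p$. Oravecz 2001 \cite{Or} and Larsen 2002 \cite{La}
computed the resulting moments by free probability. Kemp and Speicher 2007
\cite{KS} reduced them to Edelman's enumeration of multichains of non-crossing
partitions; see also \cite{KMRS}. Dubach and Peled 2021 \cite{DP} treated
general words of matrices by the genus expansion. Closest to this note is the
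work of Schumacher and Yan 2013 \cite{SY}, who relate the pairings to lattice
paths and count them bijectively. The existence of a bijective count is
therefore not new. We have not compared their map with the one below.

Our argument works directly with the matrix indices. It needs no pairings or
partitions, no decomposition into smaller terms, and no generating functions.
A truncation reduces the problem to the following statement.

\begin{prop}\label{prop}
Let $\Yb=(Y_{ij})$ be an $N\times N$ matrix with independent entries such
that, uniformly in $i,j$,
\begin{equation}\label{cond}
\E Y_{ij}=o(1/N),\qquad \E|Y_{ij}|^2=\frac{1+o(1)}N,\qquad
\E|Y_{ij}|^k=o(1/N)\quad\text{for each }k\ge3.
\end{equation}
Then $N^{-1}\E\Tr(\Yb^m\Yb^{*m})^p\to M_p^{(m)}$ for every $p\ge1$.
\end{prop}

The idea is as follows. Wigner 1955 \cite{Wi} encoded the leading terms for
the semicircle law by sequences of signs, which record whether each index is
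new or has occurred before. The same code works for every $m$, once we
\emph{skip the indices inside each factor $\Yb^{*m}$}. Writing $1$ for a new
index and $-m$ for an old one, we obtain each sequence with nonnegative
partial sums and total zero exactly once. This is Lemma~\ref{bij}, and it is
where the simplification lies. Its proof uses chronological loop erasure
(Lawler 1980 \cite{Law}). The shortened walks trace out cacti of
$(m+1)$-gons, a known Fuss--Catalan family \cite{BBLL}, although we use no
facts about cacti.

The other ingredients are standard: truncation by rank and the reduction to
trees (see Bai 1999 \cite{Bai}), the ballot formula (see Renault 2007
\cite{Re}), and the representation of $G^{(m)}$ by beta variables (see
M\l otkowski, Penson and \.Zyczkowski 2013 \cite{MPZ}). We include their
proofs, and quote only the min--max principle and the moment convergence
theorem.

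\section{Proof of the main result}

\subsection{Truncation}

By \eqref{lind} we can let $\alpha_N\to0$ so slowly that
$\ell_N(\alpha_N)/\alpha_N^2\to0$. (In case (a) of Corollary~\ref{cor}, take
$\alpha_N=N^{-1/5}$.) Put $Y_{ij}=X_{ij}\I\{|X_{ij}|\le\alpha_N\}$, and define
$\widetilde F_N^{(m)}$ as $F_N^{(m)}$ with $\Yb$ in place of $\Xb$.

\begin{lem}\label{trunc}
The matrix $\Yb$ satisfies \eqref{cond}, and
$\sup_x|\E F_N^{(m)}(x)-\E\widetilde F_N^{(m)}(x)|\to0$.
\end{lem}

\begin{proof}
For $k\ge3$ we have $\E|Y_{ij}|^k\le\alpha_N^{k-2}/N$. For $k=0,1,2$ we have
\[
\E|X_{ij}|^k\,\I\{|X_{ij}|>\alpha_N\}\le\alpha_N^{k-2}\ell_N(\alpha_N)/N=o(1/N).
\]
The cases $k=1,2$ give the rest of \eqref{cond}. The case $k=0$ shows that the
number $D$ of nonzero entries of $\Xb-\Yb$ satisfies $\E D=o(N)$.

Changing the $2m$ factors one at a time, we see that
$\Xb^m\Xb^{*m}-\Yb^m\Yb^{*m}$ has rank at most $2mD$. These two Hermitian
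matrices thus agree on a subspace of codimension at most $2mD$. By the
min--max principle, their numbers of eigenvalues in $(-\infty,x]$ differ by at
most $2mD$. Divide by $N$ and take expectations.
\end{proof}

\subsection{Moments and paths}

Fix $p\ge1$. A \emph{path} is a sequence of indices $i_0,i_1,\dots,i_{2mp}$
with $i_{2mp}=i_0$. Its steps are divided into $2p$ consecutive \emph{runs} of
$m$ steps, alternately \emph{forward} and \emph{backward}, the first run being
forward. A forward step from $a$ to $b$ has weight $Y_{ab}$, and a backward
step from $b$ to $a$ has weight $\overline{Y_{ab}}$. We say that both use the
\emph{arrow} $(a,b)$. Then $\Tr(\Yb^m\Yb^{*m})^p$ is the sum, over all paths
in $\{1,\dots,N\}$, of the product of the weights.

The $V$ distinct indices and the $E$ distinct arrows of a path form a
connected multigraph. Hence $V\le E+1$, with equality exactly when this
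multigraph, with directions ignored, is a tree. Following \cite{AGT}, we call
the path \emph{regular} if its graph is a tree and each arrow is used exactly
twice. A regular path has $E=mp$ and $V=mp+1$. Being a closed walk in a tree,
it uses each arrow once forward and once backward.

Two paths have the same \emph{shape} if they differ by a one-to-one renaming
of the indices. There are finitely many shapes.

\begin{lem}\label{trees}
Under \eqref{cond}, $N^{-1}\E\Tr(\Yb^m\Yb^{*m})^p$ converges to the number of
regular shapes.
\end{lem}

\begin{proof}
By independence, the expected product of the weights splits into one factor
for each arrow. By \eqref{cond} this factor is $O(1/N)$ if the arrow is used
twice, and $o(1/N)$ otherwise. A shape comprises
$N(N-1)\cdots(N-V+1)\sim N^V$ paths. It therefore contributes $O(N^{V-1-E})$,
and even $o(N^{V-1-E})$ unless every arrow is used twice. Since $V\le E+1$,
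only regular shapes survive. For these, every factor has the form
$\E|Y_{ab}|^2=(1+o(1))/N$, so each contributes $1+o(1)$.
\end{proof}

\subsection{Counting the regular paths}

A \emph{ballot sequence} is a sequence
$\varepsilon_1,\dots,\varepsilon_{(m+1)p}$ of terms $1$ and $-m$ with
nonnegative partial sums and total $0$. It has $mp$ terms $1$ and $p$ terms
$-m$.

\begin{lem}\label{bij}
Regular shapes are in bijection with ballot sequences.
\end{lem}

\begin{proof}
Take a regular path and replace each backward run by a single step, a
\emph{jump}, from its first vertex to its last. This gives a closed
\emph{short walk} with steps numbered $1,\dots,(m+1)p$, the jumps being the
steps whose number is divisible by $m+1$. The forward steps use every arrow,
so the short walk still visits all $mp+1$ vertices and determines the tree.
It then determines the path, because each backward run is the unique simple
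route in the tree between its ends.

\smallskip
\emph{Every simple directed cycle made of steps of the short walk has length
$m+1$.} Since the arrows form a tree, such a cycle contains a jump $J$. Let
$e$ be an arrow of the run replaced by $J$. Removing $e$ cuts the tree into
two parts. As the path uses $e$ only twice, exactly two steps of the short
walk join these parts, namely $J$ and the forward step along $e$. The cycle
contains the first, so it contains the second. Thus it contains $J$ and the
forward steps along all $m$ arrows of the run. These $m+1$ steps already form
a cycle, so there are no others.

\smallskip
\emph{Encoding.} Follow the short walk and erase its loops as they appear.
That is, keep a list of distinct vertices, initially $(i_0)$. On reaching a
vertex that is not in the list, append it. On reaching a vertex in the list,
delete all entries after it. In the second case a simple cycle has been
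closed, so exactly $m$ entries are deleted. Let $\varepsilon_t\in\{1,-m\}$ be
the change in the length of the list at step $t$. The list always starts with
$i_0$ and finally equals $(i_0)$, so $\varepsilon$ is a ballot sequence.

In particular, we append exactly $mp$ times. Each of the $mp$ vertices other
than $i_0$ is appended at its first visit, so none is appended twice. Hence
the short walk obeys the following rule.
\begin{quote}
(R) If $\varepsilon_t=1$, append a vertex never visited before. If
$\varepsilon_t=-m$, delete the last $m$ entries. In either case, move to the
last entry of the list.
\end{quote}
Therefore $\varepsilon$ determines the short walk up to renaming, and with it
the shape.

\smallskip
\emph{Decoding.} Let $\varepsilon$ be any ballot sequence. Starting from a
list with one entry, (R) produces a closed walk on $mp+1$ vertices. Each
deleting step forms a cycle with the $m$ steps that appended the deleted
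entries, and these $p$ cycles partition the steps. Since
$-m\equiv1\pmod{m+1}$, the length of the list just before step $t$ is
congruent to $t$ modulo $m+1$. For the steps of one cycle these lengths are
$m+1$ consecutive integers. So each cycle has exactly one step whose number is
divisible by $m+1$. Replace that step by the other $m$ steps of its cycle,
traversed backward.

The result is a path whose backward steps retrace its $mp$ forward steps, once
each. It has $V=mp+1$ and $E\le mp$. Hence its graph is a tree with $mp$
arrows, each used twice. This path is regular, and its code is $\varepsilon$.
\end{proof}

\noindent\textbf{Example.} For $m=p=2$ the three regular shapes are encoded as
follows.
\[
\begin{array}{c|c|c}
\text{path}&\text{short walk}&\varepsilon\\ \hline
a\,b\,c\,b\,a\,d\,e\,d\,a& a\,b\,c\,a\,d\,e\,a& 1,\,1,\,-2,\,1,\,1,\,-2\\
a\,b\,c\,b\,d\,b\,e\,b\,a& a\,b\,c\,d\,b\,e\,a& 1,\,1,\,1,\,-2,\,1,\,-2\\
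a\,b\,c\,e\,d\,e\,c\,b\,a& a\,b\,c\,d\,e\,c\,a& 1,\,1,\,1,\,1,\,-2,\,-2
\end{array}
\]

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemmas \ref{trees} and \ref{bij} it remains to count ballot sequences. Let
$A(r,s)$ be the number of arrangements of $r$ terms $1$ and $s$ terms $-m$
with nonnegative partial sums. For $r,s\ge0$ with $r\ge ms-1$,
\[
A(r,s)=\binom{r+s}{s}-m\binom{r+s}{s-1}.
\]
Indeed, both sides equal $1$ when $s=0$ and vanish when $r=ms-1$. In the
remaining cases both satisfy $A(r,s)=A(r-1,s)+A(r,s-1)$, the left side by
removing the last term and the right side by Pascal's rule. Thus
$A(mp,p)=\bigl(1-\frac{mp}{mp+1}\bigr)\binom{mp+p}{p}=M_p^{(m)}$.
\end{proof}

\subsection{The limit distribution}

\begin{proof}[Proof of Theorem \ref{main}]
Cancelling factorials gives
\[
\frac{M^{(m)}_{p+1}}{M^{(m)}_p}=K\prod_{j=1}^m\frac{p+a_j}{p+b_j},
\qquad K=\frac{(m+1)^{m+1}}{m^m},\quad a_j=\frac j{m+1},\quad b_j=\frac{j+1}m.
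\]
Let $Z_1,\dots,Z_m$ be independent, with $Z_j$ beta distributed with the
positive parameters $a_j$ and $b_j-a_j$. Then
$\E Z_j^{p+1}/\E Z_j^p=(p+a_j)/(p+b_j)$, so $KZ_1\cdots Z_m$ has moments
$M_p^{(m)}$. This variable is bounded and has no atoms. Let $G^{(m)}$ be its
distribution function.

The moment convergence theorem \cite[Section 30]{Bi} says that a compactly
supported law is determined by its moments, and that any sequence of laws
whose moments converge to these moments converges to it weakly. By
Lemma~\ref{trunc} and Proposition~\ref{prop}, the moments of
$\E\widetilde F_N^{(m)}$ converge to those of $G^{(m)}$. Since $G^{(m)}$ is
continuous, $\E\widetilde F_N^{(m)}(x)\to G^{(m)}(x)$ for every $x$. By
Lemma~\ref{trunc} the same holds for $\E F_N^{(m)}(x)$.
\end{proof}

\end{document}
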